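\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BH}{\mathbb{H}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sym}{\operatorname{sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Equidistribution of Hecke eigenforms on horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every holomorphic Hecke eigenform of large weight $k$ equidistributes on almost all closed horocycles of length at least $k^{\delta}$, and that distinct eigenforms are asymptotically orthogonal there. The conjectured lower bound holds on every closed horocycle of length at least $k^{1/2+\delta}$. For horocycles of bounded length we obtain equidistribution in mean, with $O(\log\log K)$ exceptions among the eigenforms of weight up to $K$.
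\end{abstract}

\maketitle

\section{Introduction}

\noindent The Quantum Unique Ergodicity conjecture of Rudnick and Sarnak \cite{RS} predicts that eigenfunctions of high energy spread their mass evenly. We consider its holomorphic version on the modular surface $X=\Gamma\backslash\BH$, where $\Gamma=SL_2(\BZ)$, with the measure $d\nu=dx\,dy/y^2$. Let $B_k$ be an orthonormal basis of Hecke eigenforms for the cusp forms of weight $k$. Holowinsky and Soundararajan \cite{HS} proved that $y^k|f|^2d\nu$ tends to $\frac3\pi d\nu$ for $f\in B_k$ as $k\to\infty$. Much less is known about the mass of $f$ on thin sets. Slowly shrinking sets are treated in \cite{LMR}, and there are results for almost all forms near the cusp \cite{NPR} and on the vertical geodesic \cite{Zenz}.

Our subject is the closed horocycle $[0,1]+iy$, which has length $1/y$. Answering a question of Sarnak \cite{Sar}, Siu and Soundararajan \cite{SS} showed that
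\begin{equation}\label{eq:SS}
I_f(y):=\int_0^1y^k|f(x+iy)|^2dx\ll_\delta1\qquad\text{for }\ 1/k\le y\le k^{1/2-\delta}.
\end{equation}
They pointed to two refinements lying beyond their method. One is Young's conjecture \cite{You} that the mass of $f$ equidistributes on the horocycle, and in particular that $I_f(y)\to3/\pi$. The other is that distinct eigenforms become orthogonal on the horocycle. Both follow if the discrepancy
$$
D_{f,g}(y)=\sup_J\Big|\int_Jy^kf(x+iy)\overline{g(x+iy)}\,dx-\frac3\pi|J|\,\one_{f=g}\Big|
$$
tends to zero, where $J$ runs over the subintervals of $[0,1]$. We establish this for all eigenforms and almost all heights, once the length of the horocycle exceeds an arbitrarily small power of $k$.

\begin{theorem}\label{thm1}
For each $\delta>0$ there is $\eta>0$ such that, for all $f,g\in B_k$ and all $0<Y\le k^{-\delta}$,
$$
\frac1Y\int_Y^{2Y}D_{f,g}(y)\,dy\ll_\delta k^{-\eta}.
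$$
\end{theorem}

For longer horocycles we can say something at every height.

\begin{theorem}\label{thm2}
For each $\delta>0$ there is $\eta>0$ such that, for all $f\in B_k$, all $0<y\le k^{-1/2-\delta}$ and all intervals $J\subset[0,1]$,
$$
\int_Jy^k|f(x+iy)|^2dx\ge\frac3\pi|J|-O_\delta(k^{-\eta}).
$$
If $y\le k^{-3/4-\delta}$, then $D_{f,g}(y)\ll_\delta k^{-\eta}$ for all $f,g\in B_k$.
\end{theorem}

Thus \eqref{eq:SS} gives the true order of $I_f(y)$ throughout $1/k\le y\le k^{-1/2-\delta}$. The exponent $1/2$ is natural: $y^k|f|^2$ varies on the scale $k^{-1/2}$, and the neighborhood of this width of the horocycle has enough area to cover $X$ only when $y\ll k^{-1/2}$.

At bounded heights we obtain Young's conjecture in mean, unless a certain $L$-function has a zero extremely close to $1$.

\begin{theorem}\label{thm3}
Given $0<a<b$ and $\delta>0$, there is a constant $C$ such that
$$
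\int_a^bD_{f,f}(y)\,dy\le\delta
$$
whenever $k\ge C$, $f\in B_k$, and $L(s,\sym^2f)L(s,\sym^4f)$ has no zero with $|s-1|\le C/\log k$. Among the $\asymp K^2$ eigenforms of weight at most $K$, the inequality fails for only $O_{a,b,\delta}(\log\log K)$.
\end{theorem}

Theorems \ref{thm1} and \ref{thm2} rest on the fact that large values of an eigenform carry little mass.

\begin{theorem}\label{thm4}
For each $\delta>0$ there is $\eta>0$ such that, for all $f\in B_k$, the function $G=y^{k/2}|f|$ satisfies
$$
\int_{\{z\in X:\ G(z)>k^\delta\}}G^2\,d\nu\ll_\delta k^{-\eta}.
$$
\end{theorem}

For comparison, the bound $\int_XG^4d\nu\ll k^{1/3+\epsilon}$ of Blomer, Khan and Young \cite{BKY} gives Theorem \ref{thm4} when $\delta>1/6$, and it gives $I_f(y)\sim3/\pi$ for almost all $y\le k^{-1/3-\delta}$. Standard mean value estimates for $L$-functions give $I_f(y)\sim3/\pi$ for $y\le k^{-3/4-\delta}$; we use this for the last assertion of Theorem \ref{thm2}.

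That Hecke operators prevent concentration is familiar from the work of Iwaniec and Sarnak \cite{IS} and of Bourgain and Lindenstrauss \cite{BL}, and like them we use the relation $\lambda_f(p)^2-\lambda_f(p^2)=1$. We apply the Hecke operators to the weight zero function $G$, and expand in Maass forms. The large sieve shows that few Maass forms matter, and we treat those by the argument with which Ki \cite{Ki} bounded their $L^4$-norms. If most $\lambda_f(p)$ are very small we must use $T_{p^2}$, which has no cancellation on the Eisenstein spectrum. In that case we show that concentration would align the phases of $f$. The functions $f^m/|f|^{m-1}$ would then produce more exceptional eigenforms, of weight near $mk$, than the large sieve allows.

We do not prove the two conjectures as originally posed, for every eigenform at every fixed height. We also do not obtain the asymptotic upper bound matching Theorem \ref{thm2} when $k^{-3/4}\le y\le k^{-1/2-\delta}$.

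\section{Preliminaries}

\noindent We assume throughout that $k$ is large. Norms and inner products are those of $L^2(X,\nu)$, and $\CF$ is the standard fundamental domain. Implied constants may depend on $\delta$ and on the arbitrarily small number $\epsilon>0$. The value of $\eta=\eta(\delta)>0$ may change from line to line.

For $f\in B_k$ put $F=y^{k/2}f$ and $G=|F|$. The operators
\begin{equation}\label{eq:hecke}
T_n\Phi(z)=\frac1{\sqrt n}\sum_{ad=n}\ \sum_{b\bmod d}\Phi\Big(\frac{az+b}d\Big)
\end{equation}
satisfy $T_nF=\lambda_f(n)F$, and $|\lambda_f(n)|\le d(n)$ by Deligne's theorem. Up to a constant of modulus one,
\begin{equation}\label{eq:fourier}
F(z)=\Big(\frac{2\pi^2y}{L(1,\sym^2f)}\Big)^{1/2}\sum_{n\ge1}\lambda_f(n)\,w(4\pi ny)^{1/2}e(nx),\qquad w(\xi)=\frac{\xi^{k-1}e^{-\xi}}{\Gamma(k)}.
\end{equation}
Here $w$ is a probability density with mean $k$, and Stirling's formula gives
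\begin{equation}\label{eq:w}
w(\xi)\ll k^{-1/2}\exp(-|\xi-k|/\sqrt k).
\end{equation}
By Lemma 3 of \cite{SS},
\begin{equation}\label{eq:L1}
L(1,\sym^2f)\log k\asymp\exp\Big(\sum_{p\le k}\frac{\lambda_f(p)^2}p\Big)\ge1.
\end{equation}
We write $|\nabla G|^2=y^2(G_x^2+G_y^2)$.

\begin{lemma}\label{lem:basic}
We have $\|\nabla G\|^2=k/4$, and $\int_{\CF\cap\{y>R\}}G^2d\nu\ll(\log k)^5/R$ for $R\ge1$. For $0<y\ll1$,
$$
\int_0^1|F|^2dx\ll(k/y)^\epsilon,\qquad\int_0^1|y\,\partial_yF|^2dx\ll k\,(k/y)^\epsilon.
$$
\end{lemma}

\begin{proof}
Let $\Delta=y^2(\partial_x^2+\partial_y^2)$. Away from the zeros of $f$ we have $\Delta\log G=-k/2$, and so $\Delta G^2=4|\nabla G|^2-kG^2$. The left side integrates to zero, since $G^2$ is smooth and decays exponentially in the cusp. This is the first claim. By \eqref{eq:fourier} and \eqref{eq:L1}, the second integral is at most
$$
\frac1R\int_1^\infty I_f(y)\frac{dy}y\ll\frac{\log k}R\sum_{n\ge1}\frac{d(n)^2}n\int_{4\pi n}^\infty w(\xi)\,d\xi\ll\frac{\log k}R\sum_{n\ge1}\frac{d(n)^2}n\min\Big(1,\frac kn\Big)\ll\frac{(\log k)^5}R.
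$$
Finally, $y\,\partial_y$ multiplies the $n$-th term of \eqref{eq:fourier} by $(k-4\pi ny)/2$. The last two bounds therefore follow from Parseval's formula, Deligne's bound, \eqref{eq:w} and \eqref{eq:L1}.
\end{proof}

Next we record that a band of horocycles of large area covers $X$ evenly in mean square.

\begin{lemma}\label{lem:poincare}
Let $0<Y\le\beta\le1$, $A=\beta/Y$ and $n\in\BZ$. Let $\theta$ be measurable and supported in $[Y,(1+\beta)Y]$, with $|\theta|\le1$. Put
$$
\Pi_n(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\theta(\Im\gamma z)\,e(n\Re\gamma z),
$$
and let $M_n=\frac3\pi\one_{n=0}\int\theta(y)y^{-2}dy$ be its mean value on $X$. Then $\Pi_n(z)\ll1/Y$ uniformly in $z$, and
$$
\|\Pi_n-M_n\|^2\ll A+|n|^{1/2}A^2Y^{1/3}.
$$
\end{lemma}

\begin{proof}
There are $O(1/Y)$ cosets with $\Im\gamma z\ge Y$, by \cite[Lemma 2.10]{Iw}. This gives the pointwise bound.

The function $\Pi_0$ is orthogonal to the cusp forms. Unfolding shows that its inner product with the Eisenstein series $E(\cdot,\frac12+it)$ has modulus at most $|\hat\theta(t)|+|\hat\theta(-t)|$, where $\hat\theta(t)=\int\theta(y)y^{-3/2-it}dy$. By the spectral theorem and Plancherel's formula, $\|\Pi_0-M_0\|^2\ll\int|\theta|^2y^{-2}dy\le A$.

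For $n\ne0$ put $\psi(z)=\theta(y)e(nx)$. Unfolding and collecting double cosets gives
$$
\|\Pi_n\|^2=\int|\theta(y)|^2\frac{dy}{y^2}+\sum_{c\ge1}S(n,n;c)\int_{\BH}\psi\Big(\frac{-1}{c^2z}\Big)\overline{\psi(z)}\,d\nu.
$$
The last integrand vanishes unless $Y\le y\le(1+\beta)Y$ and $|c^2(x^2+y^2)-1|\le\beta$. For a given $y$ this forces $c\le2/y$, and confines $x$ to a set of measure $\ll\beta c^{-1}(|1-cy|+\beta)^{-1/2}$. By Weil's bound for the Kloosterman sum, the sum over $c$ is
$$
\ll|n|^{1/2}Y^{-\epsilon}\beta\int_Y^{(1+\beta)Y}\sum_{c\le2/y}\frac1{c^{1/2}(|1-cy|+Y)^{1/2}}\frac{dy}{y^2}\ll|n|^{1/2}A^2Y^{1/2-\epsilon}.\qedhere
$$
\end{proof}

The next lemma says that a concentrated function correlates little with any single Maass form. For cusp forms it follows from Ki's theorem \cite{Ki}. We also need Eisenstein series, so we give a proof, which is a simplified version of his argument.

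\begin{lemma}\label{lem:maass}
Fix $\alpha>0$ and put $V=k^\alpha$. Let $h\ge0$ be a function on $X$ with
\begin{equation}\label{eq:h}
\|h\|\le1,\qquad\nu(\{h>0\})\le2V^{-2},\qquad\int_\CF h\,y\,d\nu\le V^{-1}.
\end{equation}
Let $0\le t\le k$, and let $u$ be either $E(\cdot,\frac12+it)$ or a Hecke--Maass cusp form of norm $1$ and eigenvalue $\frac14+t^2$. Then $\langle h,u\rangle\ll_\alpha V^{-1/20}$.
\end{lemma}

\begin{proof}
With $W(\xi)=e^{\pi t/2}K_{it}(\xi)$ we may write
$$
u(z)=c(y)+\sqrt y\sum_{n\ne0}a_nW(2\pi|n|y)e(nx),
$$
where $|c(y)|\le2\sqrt y$ and
\begin{equation}\label{eq:an}
\sum_{0<|n|\le N}|a_n|^4\ll N(Nk)^\epsilon\qquad(N\ge1).
\end{equation}
For cusp forms \eqref{eq:an} follows from \cite{HL} and \cite[Lemma 3.6]{GRS}. For Eisenstein series it follows from $a_n\ll d(|n|)/|\zeta(1+2it)|$. For $\xi\ge1$ we have $W(\xi)\ll1$, and $W(\xi)\ll e^{-\xi/5}$ if also $\xi\ge2t$. Hence $u\ll k^\epsilon(1+t)\sqrt y$ on $\CF$, and \eqref{eq:h} gives the lemma when $t\le V^{1/2}$.

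Suppose now that $t>V^{1/2}$. For $0<\xi\le2t$, the uniform asymptotics of the Bessel function (see \cite[Section 3.1]{GRS}) give
$$
W(\xi)=\frac{\sqrt{2\pi}}{|t^2-\xi^2|^{1/4}}\Big(\one_{\xi<t}\sin\Big(\phi(\xi)+\frac\pi4\Big)+O\Big(\min\Big(1,\frac{t^{1/2}}{|t-\xi|^{3/2}}\Big)\Big)\Big),
$$
where $\phi$ is real and $\xi\phi'(\xi)=-\sqrt{t^2-\xi^2}$. Put $\tau=V^{-1/4}$. Let $W_0$ be the main term above for $\xi\le(1-\tau)t$, and zero otherwise, and let $W_1=W-W_0$. Write $u=c+u_0+u_1$ correspondingly. By Parseval's formula on the strip $y\ge\sqrt3/2$, and \eqref{eq:an},
\begin{equation}\label{eq:u1}
\int_\CF|u_1|^2d\nu\le\int_1^\infty|W_1(\xi)|^2\sum_{0<|n|\le\xi}|a_n|^2\frac{d\xi}\xi\ll k^\epsilon\big(\tau^{1/2}+t^{-2}\tau^{-3}\big)\ll k^\epsilon V^{-1/8}.
\end{equation}

The function $u_0$ is a linear combination, with bounded coefficients, of the four sums
$$
U(z)=\sqrt y\sum_{0<2\pi ny\le(1-\tau)t}\frac{a_{\sigma n}\,e^{\pm i\phi(2\pi ny)}}{(t^2-4\pi^2n^2y^2)^{1/4}}\,e(\sigma nx),\qquad\sigma\in\{1,-1\}.
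$$
Expand $|U|^4$ and integrate over the strip. The $x$-integral leaves the quadruples $(n_1,n_2,n_3,n_4)=(n,n+r+s,n+r,n+s)$. For each of these $y$ runs over an interval of length at most $t/\max n_j$, and the amplitude is increasing and at most $1/(\tau t^2)$. Put $\psi_y(v)=(t^2/y^2-4\pi^2v^2)^{1/2}$. Up to sign, the $y$-derivative of the phase is
$$
\psi_y(n_1)+\psi_y(n_2)-\psi_y(n_3)-\psi_y(n_4)=\int_0^r\!\!\int_0^s\psi_y''(n+v_1+v_2)\,dv_2\,dv_1.
$$
Now $-\psi_y''(v)=4\pi^2t^2y\,(t^2-4\pi^2v^2y^2)^{-3/2}$ increases with $y$ and exceeds $1/t$. So the derivative of the phase is monotonic and at least $|rs|/t$ in size. When $rs\ne0$, the first derivative test bounds the $y$-integral by $O(1/(\tau t|rs|))$. When $rs=0$ we estimate it trivially. Using \eqref{eq:an}, we obtain
$$
\int_\CF|U|^4d\nu\ll\frac{(\log t)^2}{\tau t}\sum_{n\le t}|a_{\sigma n}|^4+\frac1{\tau t}\sum_{n_1,n_2\le t}\frac{|a_{\sigma n_1}a_{\sigma n_2}|^2}{\max(n_1,n_2)}\ll\frac{k^\epsilon}\tau.
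$$
By H\"older's inequality, \eqref{eq:h} and \eqref{eq:u1},
$$
\langle h,u\rangle\ll V^{-1}+k^\epsilon V^{-1/2}\tau^{-1/4}+k^\epsilon V^{-1/16}\ll V^{-1/20}.\qedhere
$$
\end{proof}

Let $\mathfrak F_d(Q)$ be the set of cuspidal automorphic representations of $GL(d)$ over $\mathbb Q$ with trivial central character, arithmetic conductor $1$ and analytic conductor at most $Q$. Thorner and Zaman \cite[Theorems 1.1 and 1.2]{TZ}, building on Duke and Kowalski \cite{DK}, proved that for some $C_d$
\begin{equation}\label{eq:LS}
\sum_{\pi\in\mathfrak F_d(Q)}\Big|\sum_{n\le N}b_n\lambda_\pi(n)\Big|^2\ll(NQ)^\epsilon(N+Q^{C_d})\sum_{n\le N}|b_n|^2
\end{equation}
for all complex $b_n$, and that for $0\le\sigma\le1$
\begin{equation}\label{eq:ZD}
\sum_{\pi\in\mathfrak F_d(Q)}\#\{\rho:\ L(\rho,\pi)=0,\ \Re\rho>\sigma,\ |\Im\rho|\le1\}\ll Q^{C_d(1-\sigma)}.
\end{equation}
If $u$ is a holomorphic or Maass cuspidal eigenform of level one, then $\sym^2u$ is cuspidal on $GL(3)$ by \cite{GJ}. It determines $u$ by Ramakrishnan's appendix to \cite{DK}, since no nontrivial twist of $u$ has level one.

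Our last lemma uses Linnik's device of raising a short sum to a high power. Fix $\beta>0$, let $\CP$ be the set of primes in $(P,2P]$ where $P=k^\beta$, and let $\BE$ denote the average over $p\in\CP$. Put
$$
\kappa_1(u)=\BE\,\lambda_u(p),\qquad\kappa_2(u)=\BE\,\lambda_u(p^2),\qquad\kappa(t)=\BE\,p^{it}.
$$

\begin{lemma}\label{lem:moments}
There is an integer $r=r(\beta)\ge1$ such that
$$
\sum_u\big(|\kappa_1(u)|^{2r}+|\kappa_2(u)|^{2r}\big)+\int_0^{2k}|\kappa(t)|^{2r}dt\ll_{\beta,\epsilon}k^\epsilon.
$$
Here $u$ runs over the Hecke--Maass cusp forms of eigenvalue at most $\frac14+k^2$ and the holomorphic eigenforms of weight at most $k^2$.
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$ and $\pi=\sym^ju$, so that $\lambda_u(p^j)=\lambda_\pi(p)$. These $\pi$ are distinct members of $\mathfrak F_{j+1}(Q)$ with $Q=k^{O(1)}$. The Euler product shows that $\lambda_\pi(p^i)$ is a monic polynomial of degree $i$ in $\lambda_\pi(p)$, whose coefficients depend only on $i$ and $j$. Therefore
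$$
\kappa_j(u)^r=\sum_{n\le(2P)^r}b_n\lambda_\pi(n),
$$
with $b_n$ independent of $u$. A tuple $(p_1,\dots,p_r)$ contributes $O_r(|\CP|^{-r})$ to $b_n$. It contributes only if it contains each prime factor of $n$, and each of its other entries is repeated. If $n$ has $s$ distinct prime factors there are $O_r(|\CP|^{(r-s)/2})$ such tuples, and $O_r(|\CP|^s)$ such $n$ occur. Hence $\sum|b_n|^2\ll_r|\CP|^{-r}$. Choose $r$ so that $P^r\ge k+Q^{C_2}+Q^{C_3}$, and apply \eqref{eq:LS}. The integral is bounded in the same way by the mean value theorem for Dirichlet polynomials.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

\noindent Put $V=k^\alpha$ with $\alpha=\min(\delta/3,1/4)$, and define
$$
h(z)=\max(G(z)-Vy,\,0)\qquad(z\in\CF).
$$
This is a compactly supported Lipschitz function on $X$ with $0\le h\le G$. Since $Vy<G$ wherever $h>0$, it satisfies \eqref{eq:h}, and $|\nabla h|\le|\nabla G|+G$ almost everywhere. So $\|\nabla h\|^2\ll k$ by Lemma \ref{lem:basic}. If $G>V^3$ and $y\le V$, then $h\ge G/2$. Lemma \ref{lem:basic} therefore gives
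$$
\int_{G>k^\delta}G^2d\nu\le2\langle G,h\rangle+O\big((\log k)^5/V\big),
$$
and it suffices to prove that $\langle G,h\rangle\ll k^{-\eta}$.

Take $P=V^{1/4}$, let $r$ be given by Lemma \ref{lem:moments}, and put $\rho=V^{-1/(50r)}$. The operators $\CT_1=\BE\,T_p$ and $\CT_2=\BE\,T_{p^2}$ on $L^2(X)$ are self-adjoint, preserve positivity, and have norm $O(P)$. We claim that
\begin{equation}\label{eq:key}
\|\CT_1h\|\ll\rho^2,\qquad\|(\CT_2^2-\CT_2)h\|\ll\rho^2,\qquad\|\CT_2h\|\ll1.
\end{equation}

Let $\CT$ be $\CT_1$ or $\CT_2^2-\CT_2$. By the spectral theorem $\|\CT h\|^2=\int|q|^2d\sigma$, where $q$ is the eigenvalue of $\CT$ and $\sigma$ is the spectral measure of $h$, of total mass at most $1$. The constant function has $\sigma$-mass $O(V^{-2})$ by \eqref{eq:h}. The part of the spectrum with $t>k$ has mass at most $k^{-2}\|\nabla h\|^2\ll1/k$. Together they contribute $\ll P^4(V^{-2}+k^{-1})\ll V^{-1}$.

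Now let $t\le k$. On a cusp form $u$, the eigenvalue $q$ is $\kappa_1(u)$ or $\kappa_2(u)(\kappa_2(u)-1)$, and $\kappa_2(u)\ll k^\epsilon$ by Lemma \ref{lem:moments}. On $E(\cdot,\frac12+it)$, the operators $\CT_1$ and $\CT_2$ have eigenvalues $2\Re\kappa(t)$ and $1+2\Re\kappa(2t)$, so that $q\ll|\kappa(t)|+|\kappa(2t)|$. By H\"older's inequality and Lemmas \ref{lem:maass} and \ref{lem:moments}, these parts of the spectrum contribute at most
$$
\Big(\int_{t\le k}|q|^{2r}d\sigma\Big)^{1/r}\ll\big(k^\epsilon V^{-1/10}\big)^{1/r}\ll\rho^4.
$$
This proves the first two bounds in \eqref{eq:key}. The third follows because
$$
\|\CT_2h\|^2=\langle\CT_2^2h,h\rangle\le\|\CT_2h\|+O(\rho^2).
$$

Suppose first that $\BE|\lambda_f(p)|\ge\rho$. The triangle inequality in \eqref{eq:hecke} gives $|\lambda_f(p)|G\le T_pG$. Hence
$$
\rho\langle G,h\rangle\le\langle\CT_1G,h\rangle=\langle G,\CT_1h\rangle\ll\rho^2,
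$$
and we are done.

From now on suppose that $\BE|\lambda_f(p)|<\rho$. Then $\mu:=\BE\,\lambda_f(p)^2\le2\rho$, and
\begin{equation}\label{eq:T2F}
\CT_2F=-(1-\mu)F,\qquad\text{so that}\qquad\CT_2G\ge(1-\mu)G.
\end{equation}
Let $\omega=F/G$, which is defined almost everywhere. For odd $m\ge1$ put
$$
F_m=G\omega^m,\qquad\Psi_m=\CT_2G+\Re\big(\overline\omega^{\,m}\,\CT_2F_m\big).
$$
By \eqref{eq:hecke}, $\Psi_m(z)$ is a linear combination of terms $G(z')(1+\cos m\vartheta)$, where $e^{i\vartheta}=\omega(z')\overline{\omega(z)}$. The coefficients are positive and independent of $m$. For odd $m$ we have $1+\cos m\vartheta\le m^2(1+\cos\vartheta)$, and so
\begin{equation}\label{eq:align}
\Psi_m\le m^2\Psi_1.
\end{equation}
Put $v=\CT_2h\ge0$. Since $\Psi_1=\CT_2G-G+\mu G$, we find from \eqref{eq:key} that
$$
\langle\Psi_1,v\rangle=\langle G,(\CT_2^2-\CT_2)h\rangle+\mu\langle G,v\rangle\ll\rho.
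$$
On the other hand, two applications of \eqref{eq:T2F} give $\langle\CT_2G,v\rangle\ge(1-\mu)^2\langle G,h\rangle$. As $\CT_2G\le\Psi_m+|\CT_2F_m|$, it follows from \eqref{eq:align} that
\begin{equation}\label{eq:reduce}
\langle G,h\rangle\ll m^2\rho+\|\CT_2F_m\|\qquad\text{for every odd }m\ge1.
\end{equation}

It remains to find a small odd $m$ for which $\|\CT_2F_m\|$ is small. The function $F_m$ has norm $1$ and weight $\ell=mk$, meaning that $F_m(\gamma z)=((cz+d)/|cz+d|)^\ell F_m(z)$ for $\gamma\in\Gamma$. We recall the spectral theory in weight $\ell$ from \cite[Section 4]{DFI}. For each even $\ell'\le\ell$, the raising operators embed the holomorphic cusp forms of weight $\ell'$ into the $L^2$ space of weight $\ell$, compatibly with the operators \eqref{eq:hecke}. Let $\Lambda=2iy\,\partial_{\bar z}+\ell/2$ be the lowering operator. On the image of the forms of weight $\ell'$, the operator $\Lambda^*\Lambda$ acts by the scalar $\frac14(\ell-\ell')(\ell+\ell'-2)$. On the orthogonal complement of all these images, its spectrum is at least $\frac14\ell(\ell-2)$.

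Write $F_m=F_m'+F_m''$, where $F_m'$ is the projection to the images of the weights $\ell'\in((m-1)k,mk]$. The part of the spectrum of $\Lambda^*\Lambda$ carrying $F_m''$ is at least $mk^2/8$. Now $F_m=F^mG^{1-m}$ is locally Lipschitz and decays rapidly in the cusp, and $\Lambda(F^m)=0$ because $f^m$ is holomorphic. Therefore $|\Lambda F_m|=(m-1)|\nabla G|$ almost everywhere, and Lemma \ref{lem:basic} gives
$$
\frac{mk^2}8\|F_m''\|^2\le\|\Lambda F_m\|^2\le\frac{m^2k}4.
$$
Since $|\CT_2F_m''|\le\CT_2|F_m''|$, we deduce that
$$
\|\CT_2F_m\|\le\max_{(m-1)k<\ell'\le mk}\ \max_{g\in B_{\ell'}}|\kappa_2(g)|+O\big(P\sqrt{m/k}\,\big).
$$

Put $M=\rho^{-1/4}$. As $m$ runs over the odd integers up to $M$, these ranges of weights are disjoint and lie below $k^2$. By Lemma \ref{lem:moments}, the maximum is therefore $\ll(k^\epsilon/M)^{1/(2r)}$ for at least one such $m$. With this $m$, \eqref{eq:reduce} becomes
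$$
\langle G,h\rangle\ll\rho^{1/2}+(k^\epsilon/M)^{1/(2r)}+P\sqrt{M/k}\ll k^{-\eta},
$$
which proves the theorem.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\noindent Let $f,g\in B_k$ and $c^4=1$. Put $H=H_c=y^k|f+cg|^2$, and let $m_c=\frac3\pi\int_XH_c\,d\nu\ll1$ be its mean value. Since $y^kf\bar g=\frac14\sum_ccH_c$, we have
\begin{equation}\label{eq:polar}
D_{f,g}(y)\le\max_c\,\sup_J\Big|\int_J\big(H_c(x+iy)-m_c\big)dx\Big|.
\end{equation}
Also $H\le4y^k\max(|f|,|g|)^2$, so Theorem \ref{thm4} gives
\begin{equation}\label{eq:Htail}
\int_{H>N}H\,d\nu\ll k^{-\eta},\qquad\text{where }N=k^{\delta/20}.
\end{equation}

\subsection*{Proof of Theorem \ref{thm1}}
For $0\le n\le N$ put $c_n(y)=\int_0^1(H(x+iy)-m_c)e(nx)\,dx$. Apply Lemma \ref{lem:poincare} with $\beta=1$, choosing $\theta$ so that $\theta c_n=|c_n|$ on $[Y,2Y]$. As $Y\le k^{-\delta}$, we have $\|\Pi_n-M_n\|\ll Y^{-1}k^{-\delta/10}$. Unfolding gives
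$$
\int_Y^{2Y}|c_n(y)|\frac{dy}{y^2}=\int_X\Pi_n(H-m_c)\,d\nu=\int_X(\Pi_n-M_n)H\,d\nu.
$$
The region $H\le N$ contributes $\ll N\|\Pi_n-M_n\|\ll Y^{-1}k^{-\delta/20}$. The region $H>N$ contributes $\ll Y^{-1}k^{-\eta}$, by \eqref{eq:Htail} and the pointwise bound for $\Pi_n$. Thus
$$
\frac1Y\int_Y^{2Y}|c_n(y)|\,dy\ll k^{-\eta}\qquad(0\le n\le N).
$$
The Erd\H os--Tur\'an inequality for the positive measure $H\,dx$ gives
$$
\sup_J\Big|\int_J(H-m_c)\,dx\Big|\ll\frac1N+\sum_{0\le n\le N}\frac{|c_n(y)|}{n+1}.
$$
Integrating over $y$ and using \eqref{eq:polar} proves the theorem.

\subsection*{Proof of Theorem \ref{thm2}}
We may suppose that $\delta\le1/3$. Let $Y\le k^{-1/2-\delta}$. We shall show that
\begin{equation}\label{eq:lower}
\int_JH_c(x+iY)\,dx\ge m_c|J|-O(k^{-\eta}).
\end{equation}
The case $g=f$, $c=1$ is the first assertion of the theorem.

Apply Lemma \ref{lem:poincare} with $A=k^{\delta/2}$, $\beta=AY$, and $\theta$ the indicator function of $[Y,(1+\beta)Y]$. Since $AY^{1/3}\le1$, we have $\|\Pi_n-M_n\|\ll(1+|n|)^{1/4}A^{1/2}$. Choose a smooth periodic function $\psi$ with $0\le\psi\le\one_J$ on $[0,1]$, $\psi''\ll N^2$ and $\hat\psi(0)=|J|+O(1/N)$. Then $\Pi=\sum_n\hat\psi(n)\Pi_n$ is non-negative, and
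$$
\|\Pi-\hat\psi(0)M_0\|\ll N^2A^{1/2}=AN^{-3}.
$$
By positivity and \eqref{eq:Htail},
$$
\int_Y^{(1+\beta)Y}\!\int_JH\,dx\,\frac{dy}{y^2}\ge\int_X\Pi H\,d\nu\ge\int_{H\le N}\Pi H\,d\nu=m_c|J|\int_Y^{(1+\beta)Y}\frac{dy}{y^2}+O(Ak^{-\eta}).
$$
The last integral is $\asymp A$. So \eqref{eq:lower} holds with $Y$ replaced by some point of $[Y,(1+\beta)Y]$. By Lemma \ref{lem:basic} and the Cauchy--Schwarz inequality, $\int_JH\,dx$ varies over this interval by $\ll\beta\sqrt k\,(k/Y)^\epsilon\ll k^{-\delta/3}$. This proves \eqref{eq:lower}.

Now let $Y\le k^{-3/4-\delta}$. By \eqref{eq:fourier} and Mellin inversion,
$$
I_f(Y)=\frac{2\pi^2Y}{L(1,\sym^2f)}\,\frac1{2\pi i}\int_{(2)}\frac{\zeta(s)L(s,\sym^2f)}{\zeta(2s)}\,\frac{\Gamma(s+k-1)}{\Gamma(k)}\,(4\pi Y)^{-s}ds.
$$
Move the line to $\Re s=\frac12$. The pole at $s=1$ contributes $3/\pi$, and on the new line the ratio of gamma functions is $\ll k^{-1/2}(1+t^2/k)^{-3}$. For $T\ge1$, the approximate functional equation and the mean value theorem for Dirichlet polynomials give
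$$
\int_{-T}^T|\zeta(\tfrac12+it)|^2dt\ll T^{1+\epsilon},\qquad\int_{-T}^T|L(\tfrac12+it,\sym^2f)|^2dt\ll\big((k+T)T^{1/2}\big)^{1+\epsilon}.
$$
By Cauchy--Schwarz and \eqref{eq:L1}, $I_f(Y)-3/\pi\ll Y^{1/2}k^{3/8+\epsilon}\ll k^{-\delta/3}$, and likewise for $g$. Hence, at height $Y$,
$$
\int_0^1(H_c-m_c)\,dx+\int_0^1(H_{-c}-m_{-c})\,dx\ll k^{-\delta/3}.
$$
Apply \eqref{eq:lower} to $H_{-c}$ on $[0,1]$, and to $H_c$ on the components of $[0,1]\setminus J$. This yields the reverse of \eqref{eq:lower}, and \eqref{eq:polar} completes the proof.

\section{Proof of Theorem \ref{thm3}}

\noindent The argument combines Holowinsky's sieve bound \cite{Hol} with a weighted form of Elliott's inequality \cite{Ell}. It is in the spirit of Hildebrand's work on mean values of multiplicative functions \cite{Hil}, and of the theorem of Matom\"aki and Radziwi{\l}{\l} \cite{MR}. We recall that $\sym^4f$ is cuspidal on $GL(5)$ by \cite{Kim, KS}.

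Consider a sequence of forms $f$ with $k\to\infty$, for which $L(s,\sym^2f)L(s,\sym^4f)$ has no zero in $|s-1|\le C_f/\log k$, where $C_f\to\infty$. For the first assertion it suffices to show that $\int_a^bD_{f,f}(y)\,dy\to0$. Below $y$ lies in $[e^{-2}a,e^2b]$, and implied constants may depend on $a$ and $b$. Fix a small $\alpha>0$, let $\CQ$ be the set of primes in $(k^\alpha,k^{1/10}]$, and put $\CL=\log(1/(10\alpha))$. Thus $\sum_{p\in\CQ}1/p=\CL+o(1)$.

We first show that
\begin{equation}\label{eq:primes}
\sum_{p\in\CQ}\frac{\lambda_f(p^j)}p=o(1)\qquad(j=2,4).
\end{equation}
Fix $\phi\in C_c^\infty(0,\infty)$ and put $\tilde\phi(s)=\int\phi(u)e^{su}du$, so that $\tilde\phi(s)\ll_\phi|s|^{-3}$ for $\Re s\le0$. The explicit formula (see \cite[Chapter 5]{IK}) gives
$$
\sum_p\frac{\lambda_f(p^j)}p\,\frac{\log p}{\log k}\,\phi\Big(\frac{\log p}{\log k}\Big)=-\sum_\rho\tilde\phi\big((\rho-1)\log k\big)+o(1),
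$$
where $\rho$ runs over the non-trivial zeros of $L(s,\sym^jf)$. The number of these with $|\rho-1|\le R/\log k$ is $O(R^2)$ for $R\ge1$. For $R>\log k$ this follows from the usual count of zeros. For $R\le\log k$ it follows on taking $\sigma=R/\log k$ in the bound $\sum_\rho\Re(1+\sigma-\rho)^{-1}\ll1/\sigma+\log k$, a consequence of the Hadamard product. So the sum over zeros is $O_\phi(1/C_f)$. Letting $\phi(u)$ approximate $u^{-1}\one_{(\alpha,1/10]}(u)$ gives \eqref{eq:primes}.

Let $g_1,g_2$ be non-negative multiplicative functions bounded by $d(n)^4$, and fix an integer $l\ge1$. The theorem of Nair and Tenenbaum \cite{NT}, which for $g_2=1$ is that of Shiu \cite{Shiu}, gives
$$
\sum_{x<n\le x+z}g_1(n)g_2(n+l)\ll_lz\exp\Big(\sum_{p\le x}\frac{g_1(p)+g_2(p)-2}p\Big)\qquad(x^{1/3}\le z\le x).
$$
As in \cite{SS}, we apply this on intervals of length $\sqrt k$. The terms with $|4\pi ny-k|>k/2$ below are negligible, and \eqref{eq:L1} yields
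\begin{equation}\label{eq:sieve}
\sum_{n\ge1}\frac{g_1(n)g_2(n+l)}{\sqrt k\,L(1,\sym^2f)}\,e^{-|4\pi ny-k|/\sqrt k}\ll_l\exp\Big(\sum_{p\le k}\frac{g_1(p)+g_2(p)-1-\lambda_f(p)^2}p\Big).
\end{equation}
Take $g_1=g_2=|\lambda_f|$. By \eqref{eq:fourier} and \eqref{eq:w},
$$
\int_0^1G(x+iy)^2e(lx)\,dx\ll_l\exp\Big(-\sum_{p\le k}\frac{(|\lambda_f(p)|-1)^2}p\Big).
$$
Now $9(|\lambda_f(p)|-1)^2\ge\lambda_f(p^2)^2=1+\lambda_f(p^2)+\lambda_f(p^4)$. Since \eqref{eq:primes} holds for every $\alpha$, the right side above tends to zero. By \eqref{eq:SS} and the Erd\H os--Tur\'an inequality,
\begin{equation}\label{eq:DtoI}
D_{f,f}(y)\le|I_f(y)-3/\pi|+o(1).
\end{equation}

Next we show that $I_f$ is almost invariant under dilation by many primes. Write $I_f(y)=\sum_nw_n$, where $w_n=2\pi^2y\,\lambda_f(n)^2w(4\pi ny)/L(1,\sym^2f)$. Given signs $\varepsilon_p$, put
$$
S(n)=\sum_{p\in\CQ}\varepsilon_p\Big(\one_{p\mid n}-\frac{\lambda_f(p)^2}p\Big).
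$$
Let $z=\CL^{-1/2}\le1$, and apply \eqref{eq:sieve} with $g_1(n)=\lambda_f(n)^2\exp(z\sum_{p\in\CQ,\,p\mid n}\varepsilon_p)$ and $g_2=1$. Since $e^x-1-x\le x^2$ for $|x|\le1$, we obtain
$$
z\sum_nw_nS(n)\le\sum_nw_ne^{zS(n)}\ll\exp\Big(z^2\sum_{p\in\CQ}\frac{\lambda_f(p)^2}p\Big)\ll1.
$$
By multiplicativity, $\sum_{p\mid n}w_n=\lambda_f(p)^2I_f(py)/p+O(k^\epsilon/p^2)$, the error coming from multiples of $p^2$. These errors sum to $o(1)$ over $\CQ$. A suitable choice of the signs therefore gives
\begin{equation}\label{eq:elliott}
\sum_{p\in\CQ}\frac{\lambda_f(p)^2}p\,|I_f(py)-I_f(y)|\ll\sqrt\CL,
\end{equation}
for $k$ large in terms of $\alpha$. Here and below, the implied constants do not depend on $\alpha$.

Call $p\in\CQ$ \emph{good} if
$$
\int_{e^{-2}a}^{e^2b}|I_f(py)-I_f(y)|\,\frac{dy}y\le\CL^{-1/4}.
$$
By \eqref{eq:primes}, $\sum_{p\in\CQ}\lambda_f(p)^2/p=\CL+o(1)$. As $\lambda_f(p)^2\le4$, the primes in $\CQ$ with $\lambda_f(p)^2\ge\frac12$ have reciprocal sum at least $\CL/7+o(1)$. By \eqref{eq:elliott}, those among them that are not good have reciprocal sum $O(\CL^{3/4})$. Put $\tau=\CL^{-1/8}$. If $\alpha$ is small enough, there is therefore an interval $(P,e^\tau P]\subset(k^\alpha,k^{1/10}]$ in which at least a tenth of the primes are good. Let $\BE^*$ denote the average over these good primes.

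By the Vinogradov--Korobov zero-free region, the average of $p^{it}$ over all primes in $(P,e^\tau P]$ is $O(1/(\tau|t|))+o(1)$, uniformly for $0<|t|\le k^2$. Let $B$ be a large absolute constant, and suppose that $B/\tau\le|t|\le k$. The Erd\H os--Tur\'an inequality then shows that no arc of length $\pi/50$ on the unit circle contains more than a twentieth of the points $p^{it}$. At least half of the good primes avoid any such arc, and so
\begin{equation}\label{eq:gap}
|\BE^*p^{it}|\le\tfrac12\big(1+\cos\tfrac\pi{100}\big)<1\qquad(B/\tau\le|t|\le k).
\end{equation}

Fix a smooth function $\chi$, equal to $1$ on $[\log a,\log b]$ and supported within distance $1$ of that interval. Put $R(u)=\chi(u)(I_f(e^u)-3/\pi)$, which is bounded by \eqref{eq:SS}. Let $p$ and $p'$ be good primes in $(P,e^\tau P]$, and put $v=\log(p/p')$. Comparing both $I_f(y)$ and $I_f(py/p')$ with $I_f(py)$, we find that
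$$
\int|R(u+v)-R(u)|^2du\ll\CL^{-1/4}+\tau^2\ll\CL^{-1/4}.
$$
Average over $p$ and $p'$. With $\hat R(t)=\int R(u)e^{-itu}du$, Plancherel's formula gives
$$
\int|\hat R(t)|^2\big(1-|\BE^*p^{it}|^2\big)\,dt\ll\CL^{-1/4}.
$$
By \eqref{eq:gap}, the range $B/\tau\le|t|\le k$ contributes $O(\CL^{-1/4})$ to $\int|\hat R|^2$. The range $|t|>k$ contributes $\ll k^{-2}\int|R'|^2\ll k^{-1+\epsilon}$, by Lemma \ref{lem:basic}. For fixed $t$, unfolding expresses $\hat R(t)$ as the integral of $G^2-3/\pi$ against a fixed smooth compactly supported function on $X$. Thus $\hat R(t)\to0$ by \cite{HS}, and the range $|t|<B/\tau$ contributes $o(1)$ by dominated convergence. Hence $\limsup\int|R|^2\ll\CL^{-1/4}$. Letting $\alpha\to0$ and using \eqref{eq:DtoI}, we obtain the first assertion of the theorem.

It remains to count the exceptions. We have seen that $\sym^2f$ determines $f$, and so does $\sym^4f$. Indeed, suppose that $\sym^4f\cong\sym^4g$, and let $\{\alpha_p^{\pm1},1\}$ and $\{\beta_p^{\pm1},1\}$ be the Satake parameters of $\sym^2f$ and $\sym^2g$. Then $\{\alpha_p^{\pm1},\alpha_p^{\pm2}\}=\{\beta_p^{\pm1},\beta_p^{\pm2}\}$, so that $\beta_p=\alpha_p^{\pm1}$ unless $\alpha_p^{15}=1$. The latter primes have density zero by the Sato--Tate law \cite{BGHT}, and Rankin--Selberg theory then gives $\sym^2f\cong\sym^2g$.

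For weights in $[K,K^2]$ all the conductors are $K^{O(1)}$. Applying \eqref{eq:ZD} with $d=3,5$ and $\sigma=1-2C/\log K$, we see that only $O_C(1)$ of these forms violate the hypothesis on zeros. The weights up to $K$ are covered by $O(\log\log K)$ ranges of this shape, and the proof is complete.

\end{document}
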